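\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Spacetime relation from the light cone:\\ the general solution with skewon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In premetric electrodynamics the excitation $H$ and the field strength $F$ are linked by a local and linear relation with 36 real components. We determine {\it all} such relations that have a Lorentzian light cone and {\it no birefringence}. Neither invertibility nor a vanishing {\it skewon} is assumed. For a given cone there are exactly three classes, with 8, 14, and 13 parameters. The first consists of an asymmetric metric, a dilaton, and an axion. In the other two, light has a {\it single polarization} in all but at most four directions, and the Cauchy problem is ill-posed in $L^2$. Hence two polarizations in five directions suffice to force the first class. The same argument yields all relations whose Fresnel quartic splits into {\it two} Lorentzian cones. The derivation uses no computer algebra.
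\end{abstract}

\section{Introduction}

Polarized light crosses cosmological distances without any measurable splitting of its modes; the bounds are reviewed by Ni \cite{Ni}. In the axiomatic scheme of Hehl and Obukhov \cite{HO05} this fact replaces the postulate of a metric. The Maxwell equations $dH=J$, $dF=0$ are closed by a local and linear spacetime relation $H=\kappa F$, and birefringence is forbidden.

Two conclusions are drawn in \cite{HO05}. The first, which follows \cite{LH}, is that the Fresnel quartic is the square of a Lorentzian quadratic form. This gives the light cone. The second is that the skewon part of $\kappa$ drops out and that
\begin{equation}\label{HOlaw}
H=\lambda\star F+\alpha F\,,
\end{equation}
with the Hodge star of the cone, a dilaton $\lambda$, and an axion $\alpha$.

The second conclusion concerns an {\it inverse problem}: which $\kappa$ produce a given cone? Favaro and Bergamin \cite{FB} proved \eqref{HOlaw} under the assumption that the skewon vanishes, and Dahl \cite{Dahl1} gave another proof. Without that assumption \eqref{HOlaw} does not follow. The relation built from an {\it asymmetric} metric has a skewon and no birefringence \cite{LW1,Ni}, and further examples occur in \cite{LBF}. To our knowledge, the general solution with all 36 components has not been determined.

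We determine it here. The answer is Theorem~\ref{thm:one} in Sec.~\ref{sec:three}. On the way we solve the corresponding problem for two light cones (Theorem~\ref{thm:two}), which Dahl \cite{Dahl2,Dahl3} had solved for invertible $\kappa$ without skewon. We then find out which additional requirements lead back to \eqref{HOlaw} (Theorem~\ref{thm:phys}).

Our method is to follow the {\it polarizations} over the complexified cone. They form a sheaf, and the Lorentz signature leaves only two possibilities for its structure. Each of them forces a quadratic equation on $\kappa$ that can be solved by linear algebra.

\section{Two-forms and the spacetime relation}\label{sec:forms}

We work at one point of spacetime. Let $V$ be the real 4-dimensional space of covectors and $\Lambda$ the space of 2-forms, with complexifications $V_\C$ and $\Lambda_\C$. We fix a nonzero 4-form ${\rm vol}$, which only affects normalizations, and put
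\begin{equation}
F\wedge F'=\ip{F}{F'}\,{\rm vol}\,.
\end{equation}
This product has signature $(3,3)$. Orthogonality and the adjoint $\dagger$ always refer to it, and a subspace is {\it isotropic} if the product vanishes on it. We write $(Z\otimes Y)F:=\ip{Y}{F}Z$.

A spacetime relation is an arbitrary real linear map $\kappa:\Lambda\to\Lambda$. Its skewon part is $(\kappa-\kappa^\dagger)/2$, and an axion is a multiple $\alpha$ of the identity.

A bilinear form $h$ on $V$, not necessarily symmetric, defines an operator $\star_h$ by
\begin{equation}\label{star}
\ip{a\wedge b}{\star_h(c\wedge d)}=h(a,c)\,h(b,d)-h(a,d)\,h(b,c)\,.
\end{equation}
It satisfies $\star_h^\dagger\star_h=\det h$. An invertible $h$ is determined by $\star_h$ up to sign. If $h$ is symmetric and invertible, $\star_h$ is a multiple of the Hodge star.

We use three classical facts of line geometry, see \cite{PW}. The second and third also appear in \cite{LBF}.
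\begin{enumerate}
\item[(K1)] A 2-form is {\it simple}, $F=p\wedge p'$, if and only if $\ip FF=0$. For $q\neq0$ the space $L_q:=q\wedge V$ has dimension 3, and $L_q^\perp=L_q$. For independent $p,q$ the space $L_p\cap L_q$ is spanned by $p\wedge q$. Every 2-dimensional isotropic subspace has the form $p\wedge U$ with $p\in U$, $\dim U=3$. All this also holds over $\C$.
\item[(K2)] The skew-adjoint operators on $\Lambda$ are the maps $\hat S(a\wedge b)=Sa\wedge b+a\wedge Sb$, with $S:V\to V$ traceless.
\item[(K3)] Let $T$ be a real operator with $T^\dagger T=\rho$, a nonzero number. If $\det T=\rho^3$, then $T(a\wedge b)=\lambda\,Pa\wedge Pb$. If $\det T=-\rho^3$, then $T=\lambda\star_h$. Here $\lambda\ne0$, and $P$ and $h$ are real and invertible.
\end{enumerate}

\section{Waves, polarizations, light cones}

A wave with covector $q\ne0$ and amplitude $F$ obeys $q\wedge F=0$ and $q\wedge\kappa F=0$. Thus the space of {\it polarizations} is
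\begin{equation}
K_q:=\{F\in L_q:\ \kappa F\in L_q\}\,.
\end{equation}
We admit complex $q$ and $F$. Call a coframe $\vartheta^i$ {\it adapted} if $\vartheta^0=q$ and $\vartheta^0\wedge\vartheta^1\wedge\vartheta^2\wedge\vartheta^3={\rm vol}$. By (K1), $K_q$ is the kernel of the matrix
\begin{equation}\label{W}
W^{ab}:=\ip{q\wedge\vartheta^a}{\kappa(q\wedge\vartheta^b)}\,,\qquad a,b=1,2,3\,.
\end{equation}
Up to a constant factor, $\cG(q):=\det W$ is the Fresnel quartic $\cG^{ijkl}q_iq_jq_kq_l$ formed with the Tamm--Rubilar tensor \cite{HObook,HO05}. Two remarks will be needed.
\begin{enumerate}
\item[(F1)] $W$ vanishes for all $q$ if and only if $\kappa$ is an axion. Indeed, if $\kappa$ preserves every $L_q$, then every simple form is an eigenform by (K1). So $\kappa$ is a scalar on each $L_q$. The scalars agree because any two of these spaces intersect. The converse is clear.
\item[(F2)] If $p\wedge p'\neq0$ is an eigenform of $\kappa$, it lies in $K_q$ for all $q\neq0$ in the span of $p,p'$. Hence $\cG$ vanishes on this span.
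\end{enumerate}

{\it No birefringence} means, as in \cite{HO05,LH}, that there is a time covector $n$ with $\cG(n)\neq0$ such that, for each real $p\ne0$ in a complement of $n$, the polynomial $\nu\mapsto\cG(\nu n+p)$ has two distinct real double roots. This polynomial is then $\cG(n)(\nu^2+u\nu+v)^2$. The coefficients of $\nu^3$ and $\nu^2$ show that $u$ is linear and $v$ quadratic in $p$, and $u^2-4v$ is positive definite. The condition is therefore equivalent to
\begin{equation}\label{nb}
\cG(q)=c\,g(q)^2\,,\qquad c\ne0\,,\qquad g(q)=g^{ij}q_iq_j\ \text{ Lorentzian}\,.
\end{equation}

It costs little to treat the weaker hypothesis
\begin{equation}\label{two}
\cG=g_1\,g_2\,,\qquad g_1,\,g_2\ \text{ real and Lorentzian}\,,
\end{equation}
where both overall signs of a Lorentzian form are allowed. Then $\cG$ {\it does not vanish identically on any real 2-dimensional subspace, nor on any complex 3-dimensional one}. Moreover,
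\begin{equation}\label{atmost2}
\dim K_q\le2\qquad\text{for all complex } q\neq0\,.
\end{equation}
For if $W=0$ at some $q$, its determinant vanishes there to third order, whereas $g_1g_2$ vanishes at most to second order.

\section{Relations whose quartic factorizes}\label{sec:models}

We compute $\cG$ for the relations that will appear in the classification. The factorizations \eqref{GQ}, \eqref{GgenQ}, and \eqref{GS} are known \cite{LBF,LW1,LW2}. We include the short proofs.

Let $h$ be invertible and $h(q,q)\neq0$. In an adapted coframe the matrix \eqref{W} of $\star_h$ is
\begin{equation}\label{Wh}
W_h^{ab}=h^{00}h^{ab}-h^{a0}h^{0b}\,,
\end{equation}
that is, $h^{00}$ times a Schur complement. Consequently
\begin{equation}\label{GQ}
\det W_h=\det h\cdot h(q,q)^2\,,\qquad (W_h^{-1})_{ab}=\frac{(h^{-1})_{ab}}{h(q,q)}\,.
\end{equation}
Put $y^i:=\ip{Y}{q\wedge\vartheta^i}$ and $z^i:=\ip{Z}{q\wedge\vartheta^i}$. A term $Z\otimes Y$ adds $z^ay^b$ to $W^{ab}$. The formula for the determinant of a rank-one update gives
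\begin{equation}\label{GgenQ}
\kappa=\alpha+\lambda\star_h+Z\otimes Y:\qquad
\cG=\lambda^2\det h\cdot h(q,q)\left[\lambda\,h(q,q)+y^i(h^{-1})_{ij}z^j\right].
\end{equation}
This and the next formula extend to all $q$ by continuity.

The case $Z=t\lambda\star_hY$ is special. For $h(q,q)\neq0$ the space $L':=\star_h^{-1}L_q$ is isotropic, and it is complementary to $L_q$ by \eqref{GQ}. Split $Y=Y_0+Y_1$ with $Y_0\in L_q$ and $Y_1\in L'$. Since $\star_hY_1\in L_q$ does not contribute to \eqref{W}, the matrix $W$ is $\lambda W_h$ times the matrix of $1+t\,Y_0\otimes Y$ on $L_q$. The latter has determinant $1+t\ip{Y}{Y_0}$, and $\ip{Y}{Y_0}=\ip{Y_1}{Y_0}=\frac12\ip YY$. Thus
\begin{equation}\label{GII}
\kappa=\alpha+\lambda\star_h(1+t\,Y\otimes Y):\qquad
\cG=\lambda^3\det h\left(1+\tfrac t2\ip YY\right)h(q,q)^2\,.
\end{equation}

Next take a skewon $\hat S$. If $q\wedge Sq\ne0$, choose $\vartheta^1=Sq$. The only nonzero entries of the matrix of $\hat S$ are then $W^{32}=-W^{23}=1$. After adding $z^ay^b$ the determinant is $z^1y^1$. If $q\wedge Sq=0$, the matrix of $\hat S$ vanishes. In both cases
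\begin{equation}\label{GS}
\kappa=\alpha+\hat S+Z\otimes Y:\qquad \cG=\ip{Y}{q\wedge Sq}\,\ip{Z}{q\wedge Sq}\,.
\end{equation}

Finally, the operator $a\wedge b\mapsto\lambda\,Pa\wedge Pb$ of (K3) maps $L_q$ onto $L_{Pq}$, which meets $L_q$ nontrivially. Its quartic vanishes identically.

\section{The polarization sheaf}\label{sec:sheaf}

We turn to the inverse problem and assume \eqref{two}. Let $\PP^3$ be the space of lines in $V_\C$, and let $Q_i\subset\PP^3$ be the smooth quadric $g_i=0$. The algebraic geometry used below is textbook material \cite{Eis,Harris,Hart}.

Let $\cT$ and $\cL$ be the vector bundles on $\PP^3$ with fibers $V_\C/\C q$ and $L_q$. The wedge product identifies $\cL$ with $\cT(-1)$. There are exact sequences
\begin{align}
&0\to\cO(-1)\to V_\C\otimes\cO\to\cT\to0\,,\label{euler}\\
&0\to\cL\to\Lambda_\C\otimes\cO\to\cL^*\to0\,,\label{LL}
\end{align}
where $X\in\Lambda_\C$ is sent to $\ip{X}{\cdot\,}$. Line bundles on $\PP^3$ have no $H^1$ or $H^2$, so \eqref{euler} gives
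\begin{equation}\label{vanish}
H^0(\cT)=V_\C\,,\qquad H^0(\cL(j))=H^1(\cL(j))=0\quad\text{for } j\le0\,.
\end{equation}

Define $\varphi:\cL\to\cL^*$ by $\varphi(F')=\ip{F'}{\kappa\,\cdot\,}$. Its matrix is the transpose of $W$. Since $\cG\ne0$, it is injective as a map of sheaves. Its cokernel is the {\it polarization sheaf} $\cE$:
\begin{equation}\label{E}
0\to\cL\xrightarrow{\ \varphi\ }\cL^*\to\cE\to0\,.
\end{equation}
The fiber of $\cE$ at $q$ is the dual of $K_q$. Each $X\in\Lambda_\C$ defines a section whose value at $q$ is the restriction of $\ip X{\cdot\,}$ to $K_q$, and these sections generate $\cE$. From \eqref{LL}, \eqref{vanish}, and \eqref{E} we obtain
\begin{equation}\label{H0}
H^0(\cE)=\Lambda_\C\,,\qquad H^0(\cE(-1))=0\,.
\end{equation}
The three exact sequences also give the Euler characteristic
\begin{equation}\label{hilb}
\chi(\cE(j))=6\binom{j+3}3-8\binom{j+2}3+2\binom{j+1}3=2j^2+8j+6\,.
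\end{equation}

By Cramer's rule $g_1g_2$ annihilates $\cE$. The support of $\cE$ is $Q_1\cup Q_2$, and by \eqref{E} and the Auslander--Buchsbaum formula $\cE$ has depth 2 at each closed point of it. So $\cE$ is Cohen--Macaulay. In particular it is {\it pure}: no nonzero subsheaf is supported in dimension less than 2. Its length at the generic point of $Q_i$ is the order of vanishing of $\cG$ along $Q_i$.

\section{One cone with two polarizations}\label{sec:A}

Suppose first that $\cG=c\,g^2$ and that already $g$ annihilates $\cE$. Then multiplication by $g$ maps $\cL^*(-2)$ into $\varphi(\cL)$. Hence $g\varphi^{-1}$ is regular everywhere and is a section of $\cL\otimes\cL(2)=\cT\otimes\cT$. Tensoring \eqref{euler} with $\cT$ gives
\[
0\to\cL\to V_\C\otimes\cT\to\cT\otimes\cT\to0\,,
\]
so that $H^0(\cT\otimes\cT)=V_\C\otimes V_\C$ by \eqref{vanish}. Thus there is a unique tensor $k=k_{ij}\,\vartheta^i\otimes\vartheta^j$, {\it independent of} $q$, such that in every adapted coframe with $g(q)\neq0$
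\begin{equation}\label{prop}
k_{ab}=g(q)\,(W^{-1})_{ab}\,.
\end{equation}
By uniqueness $k$ is real.

The determinant of the left-hand side is a cofactor of $k$. Taking determinants in \eqref{prop}, we therefore find
\[
({\rm adj}\,k)(q,q)=g(q)/c\,.
\]
If $k$ were singular, its adjugate would have rank at most 1, and $g$ would be a product of linear forms. So $h:=k^{-1}$ exists, and $g(q)=\lambda\,h(q,q)$ with $\lambda:=c\det k$. Comparison of \eqref{prop} with \eqref{GQ} gives $W=\lambda W_h$, first off the cone and then everywhere. By (F1),
\begin{equation}\label{classI}
\kappa=\alpha+\lambda\star_h\,.
\end{equation}

\section{One polarization per cone}\label{sec:B}

In Secs.~\ref{sec:B} to \ref{sec:solve} we treat all remaining cases together. Either $Q_1\ne Q_2$, or else $\cG=c\,g^2$ and $g\cE\neq0$. In the latter case we say that {\it the cones coincide}.

\subsection*{Splitting the sheaf}

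Let $\cN_i\subset\cE$ be the kernel of $g_i:\cE\to\cE(2)$, and put $\cM:=\cE/\cN_2$. Since $g_1g_2\,\cE=0$, multiplication by $g_2$ gives an injection
\begin{equation}\label{inj}
\cM\hookrightarrow\cN_1(2)\,.
\end{equation}

Let $R$ be the local ring of $\PP^3$ at the generic point of $Q_i$, a discrete valuation ring. For distinct cones the stalk of $\cE$ there is $R/(g_i)$. For coinciding cones it has length 2, and by purity it is not annihilated by $g$. It is therefore $R/(g^2)$. In both cases $\cN_i$ is a torsion-free sheaf of rank 1 on $Q_i$, and $\cM$ is one on $Q_1$.

The quotient $\cE/\cN_i$ embeds in $\cE(2)$, so it has depth at least 1 at closed points. The depth lemma gives
\[
{\rm depth}\,\cN_i\ \ge\ \min\{{\rm depth}\,\cE,\ 1+{\rm depth}\,(\cE/\cN_i)\}\ =\ 2\,.
\]
As $Q_i$ is a smooth surface, $\cN_i$ is a line bundle on it. Like every torsion-free sheaf of rank 1 on a smooth surface, $\cM$ is the product of a line bundle, its double dual, and the ideal $\cI_\Delta$ of a finite subscheme $\Delta\subset Q_1$. Let $w$ be the length of $\Delta$.

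Now the signature enters. We have $Q_i\cong\PP^1\times\PP^1$, a complex null covector being the product of an unprimed and a primed spinor. A line bundle has one degree on each factor. {\it For Lorentz signature, complex conjugation exchanges the factors.} Our sheaves are invariant under conjugation because $\kappa$ and $g_i$ are real. So the two degrees agree, and
\[
\cN_i\cong\cO_{Q_i}(n_i)\,,\qquad\cM\cong\cI_\Delta(m)
\]
for some integers $n_1,n_2,m$. Since $\chi(\cO_{Q_i}(j))=(j+1)^2$, Eq.~\eqref{hilb} reads
\begin{equation}\label{count}
(j+n_2+1)^2+(j+m+1)^2-w=2j^2+8j+6\,.
\end{equation}
The terms linear in $j$ give $m+n_2=2$. From \eqref{H0} we have $n_i\le0$. The map \eqref{inj} extends across $\Delta$ to a nonzero map of line bundles, so $m\le n_1+2$. Altogether
\[
2=m+n_2\le n_1+n_2+2\le2\,.
\]
Hence $n_1=n_2=0$ and $m=2$, and the constant term of \eqref{count} gives $w=4$:
\begin{equation}\label{structure}
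\boxed{\ 0\to\cO_{Q_2}\to\cE\to\cI_\Delta(2)\to0\,,\qquad{\rm length}\,\Delta=4\,.\ }
\end{equation}

If the cones coincide, \eqref{inj} is a nonzero multiple of the inclusion $\cI_\Delta(2)\subset\cO_{Q_1}(2)$. Off $\Delta$ it is an isomorphism. There $\cN_2=g\cE$ locally, so $\cE$ and $\cM$ have the same fibers. At a point of $\Delta$ the ideal $\cI_\Delta$ needs at least two generators. With \eqref{atmost2} we conclude, for coinciding cones, that
\begin{equation}\label{polcount}
\dim K_q=1\ \text{ on } Q_1\setminus\Delta\,,\qquad\dim K_q=2\ \text{ on }\Delta\,.
\end{equation}
For distinct cones $\cE$ and $\cM$ agree off $Q_2$. So in both cases their fibers agree, and $K_q$ is a line, for general $q\in Q_1$.

\subsection*{The surface of polarizations}

Let $\Sigma\subset\PP(\Lambda_\C)$ be the closure of the set of the lines $K_q$ for general $q\in Q_1$. It is irreducible. A form $X\in\Lambda_\C=H^0(\cE)$ is orthogonal to all these lines if and only if its image in $H^0(\cM)$ vanishes. By \eqref{structure} such forms make up a 1-dimensional space. It is invariant under conjugation, so it is spanned by a {\it real} 2-form $Y\neq0$. This $Y$ generates $\cN_2\cong\cO_{Q_2}$, and
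\begin{equation}\label{span}
\Sigma\ \text{ spans the hyperplane }\ \PP(Y^\perp)\cong\PP^4\,.
\end{equation}

The map $q\mapsto K_q$ extends to a morphism $\pi:Q_1\setminus\Delta\to\PP^4$. It is given by the 5-dimensional space $\Lambda_\C/\C Y$ of sections of $\cO_{Q_1}(2)$, and these sections generate $\cI_\Delta(2)$. Take two general ones. Their zero curves have no common component, since the base locus is finite. So they meet in $2\cdot2\cdot2=8$ points, counted with multiplicity.

By \eqref{atmost2} the fibers of $\cM$ have dimension at most 2. By Nakayama's lemma our two sections therefore generate $\cI_\Delta(2)$ at each point of $\Delta$. Thus $\Delta$ accounts for exactly 4 of the 8 intersections. The other 4 form the preimage under $\pi$ of a general plane in $\PP^4$. It follows that $\Sigma$ is a surface and that $\deg\pi\cdot\deg\Sigma=4$. An irreducible surface spanning $\PP^4$ has degree at least 3. Hence $\deg\Sigma=4$.

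By \eqref{span}, every quadric of $\PP^4$ containing $\Sigma$ is irreducible. If there are two independent ones, they meet in a complete intersection of degree 4 that contains $\Sigma$. A complete intersection has no embedded components, so it equals $\Sigma$ as a scheme, and the two quadrics generate the homogeneous ideal of $\Sigma$. We conclude that {\it at most two linearly independent quadratic forms on $Y^\perp$ vanish on $\Sigma$.}

\section{A generalized closure relation}\label{sec:closure}

For any polarization, $F$ and $H=\kappa F$ lie in the isotropic space $L_q$. So $F\wedge F$, $F\wedge H$, and $H\wedge H$ vanish, an observation that is the starting point of \cite{LBF}. Put
\begin{equation}
\cC(F):=c_0\ip FF+2c_1\ip{F}{\kappa F}+c_2\ip{\kappa F}{\kappa F}\,.
\end{equation}
We have three real quadratic forms that vanish on $\Sigma$. By the last section they are linearly dependent on $Y^\perp$. Hence there are a real triple $(c_0,c_1,c_2)\ne0$ and a real 2-form $Y'$ with
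\begin{equation}\label{closure}
\boxed{\ \cC(F)=\ip YF\,\ip{Y'}F\qquad\text{for all }F\in\Lambda\,.\ }
\end{equation}
This is the condition that Lindell, Bergamin, and Favaro \cite{LBF} impose to define their decomposable media. Here it is a {\it consequence} of \eqref{two}.

\subsection*{The coefficients are nondegenerate}

We claim that for any $\kappa$ obeying \eqref{two}, and any complex triple $(c_0,c_1,c_2)\ne0$,
\begin{equation}\label{nondeg}
{\rm rank}\,\cC\le2\quad\Longrightarrow\quad c_1^2\ne c_0c_2\,.
\end{equation}
Otherwise $\cC(F)=\ip{\kappa'F}{\kappa'F}$ with $\kappa'=u+v\kappa$ for some $u,v\in\C$. Here $v\neq0$, since $\ip FF$ has rank 6. A complex quadratic form of rank at most 2 vanishes on a hyperplane. The image of this hyperplane under $\kappa'$ is isotropic, so it lies in a 3-dimensional isotropic space $N$. Thus the image of $\kappa'$ lies in $N+\C X$ for some $X$.

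This image is orthogonal to $N\cap X^\perp$, which by (K1) contains a space $p\wedge U$ with $p\in U$, $\dim U=3$. For $q\in U$ not parallel to $p$, the nonzero form $p\wedge q\in L_q$ is orthogonal to $\kappa'L_q$ and to $L_q$, hence to $\kappa L_q$. So $\cG$ vanishes on $U$, contrary to \eqref{two}. This proves \eqref{nondeg}.

\subsection*{Coinciding cones}

If the cones coincide, then $Y'$ {\it is a multiple of} $Y$. To see this, let $R$ now be the local ring of $\PP^3$ at a closed point $x\in Q_1\setminus\Delta$. By \eqref{polcount} the stalk $\cE_x$ is cyclic. Its presentation has determinant $c\,g^2$, so $\cE_x\cong R/(g^2)$. Lift the resulting surjection $\cL^*_x\to R/(g^2)$ to a map $\cL^*_x\to R$. The lift is a germ $F$ of a section of $\cL$ with $F(x)\neq0$. A section $X\in\Lambda_\C$ of $\cE$ is represented by the function $\ip XF$ modulo $g^2$.

The surjection annihilates $\varphi(\cL_x)$. This says that $\kappa F\in\cL_x$ modulo $g^2$. In particular $F$ spans $K_q$ for $q\in Q_1$ near $x$, and $g^2$ divides $\cC(F)$. On the other hand, $Y$ generates the kernel of $g$ on $R/(g^2)$, so $\ip YF$ is $g$ times a unit. By \eqref{closure}, $g$ divides $\ip{Y'}F$. Thus $Y'$ is orthogonal to $\Sigma$, and the claim follows from \eqref{span}.

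\section{All relations with two light cones}\label{sec:solve}

We now solve \eqref{closure}. The division into two cases follows \cite{LBF}.

{\it Let $c_2=0$.} Then $c_1\ne0$ by \eqref{nondeg}. Put $\alpha:=-c_0/(2c_1)$ and $Z:=Y'/(2c_1)$. Equation \eqref{closure} says that $\kappa-\alpha-Z\otimes Y$ is skew-adjoint. By (K2),
\begin{equation}\label{solS}
\kappa=\alpha+\hat S+Z\otimes Y\,.
\end{equation}
For coinciding cones $Z$ is a multiple of $Y$.

{\it Let $c_2\neq0$.} Normalize $c_2=1$, and put $\alpha:=-c_1$, $\kappa':=\kappa-\alpha$, and $\rho:=c_1^2-c_0$. Then $\rho\ne0$ by \eqref{nondeg}, and
\begin{equation}\label{square}
\ip{\kappa'F}{\kappa'F}=\rho\,\ip FF+\ip YF\ip{Y'}F\,.
\end{equation}
So on $Y^\perp$ the map $\kappa'$ multiplies all products by $\rho$. It is injective there. Indeed, a nonzero real $F\in Y^\perp$ with $\kappa'F=0$ would be a simple eigenform, and by (F2) $\cG$ would vanish on a real 2-plane.

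Both $\ip{\cdot}{\cdot}$ and $\rho\ip{\cdot}{\cdot}$ have signature $(3,3)$. By Witt's extension theorem there is thus a real operator $T$ with $T^\dagger T=\rho$ that agrees with $\kappa'$ on $Y^\perp$. We can arrange that $\det T=-\rho^3$:
\begin{itemize}
\item If $\ip YY\neq0$, we compose $T$, if necessary, with the reflection that fixes $Y^\perp$.
\item If $\ip YY=0$, write $Y=p\wedge p'$ with real $p,p'$. For $q$ in their span we have $L_q\subset Y^\perp$, so $\cG(q)$ equals the quartic of $T$ at $q$. If $\det T=\rho^3$, that quartic is zero by (K3) and Sec.~\ref{sec:models}. Then $\cG$ vanishes on a real 2-plane, which is impossible.
\end{itemize}
By (K3), $T=\lambda\star_h$. Since $\kappa'-T$ vanishes on $Y^\perp$, there is a real 2-form $X$ with
\begin{equation}\label{solQ}
\kappa=\alpha+\lambda\star_h(1+X\otimes Y)\,.
\end{equation}
Substitution into \eqref{square} gives $Y'=\rho\,(2X+\ip XX\,Y)$. For coinciding cones, $X$ is therefore a multiple of $Y$.

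Equations \eqref{classI}, \eqref{solS}, and \eqref{solQ} cover all cases. The converse is contained in Sec.~\ref{sec:models}. We have proved:

\begin{theorem}\label{thm:two}
The Fresnel quartic of a real spacetime relation is a product of two Lorentzian quadratic forms if and only if
\[
\kappa=\alpha+\lambda\star_h+Z\otimes Y\qquad\text{or}\qquad\kappa=\alpha+\hat S+Z\otimes Y\,,
\]
where all data are real, $\lambda\det h\neq0$, and the two quadratic factors in \eqref{GgenQ} or \eqref{GS}, respectively, are Lorentzian.
\end{theorem}

\section{No birefringence: the three classes}\label{sec:three}

Assume now \eqref{nb}. Then $\kappa$ is given by \eqref{classI}, by \eqref{solQ} with $X=tY$, or by \eqref{solS} with $Z=tY$. A nonzero $t$ can be scaled to $\pm1$. In the first two cases \eqref{GII} shows that $h(q,q)$ is a nonzero multiple of $g(q)$. Absorbing a factor into $\lambda$, we may write
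\[
h^{ij}=g^{ij}+\omega^{ij}\,,\qquad\omega^{ij}=-\omega^{ji}\,.
\]
We are left with three classes:
\begin{equation}\label{classes}
\boxed{\ \begin{aligned}
&{\rm I}:& H&=\lambda\star_hF+\alpha F\,,\\
&{\rm II}:& H&=\lambda\star_h\big(F+t\,\ip YF\,Y\big)+\alpha F\,,\\
&{\rm III}:& H&=\hat SF+t\,\ip YF\,Y+\alpha F\,.
\end{aligned}\ }
\end{equation}
Here $t=\pm1$ and $Y\neq0$. By \eqref{GII} and \eqref{GS}, these relations obey \eqref{nb} exactly when
\begin{equation}\label{side}
\begin{aligned}
&{\rm I}:&&\lambda\det h\ne0\,,\\
&{\rm II}:&&\lambda\det h\ne0\ \text{ and }\ 2+t\ip YY\ne0\,,\\
&{\rm III}:&&\ip{Y}{q\wedge Sq}=\mu\,g(q)\ \text{ for some }\mu\neq0\,.
\end{aligned}
\end{equation}

The classes are disjoint. With $\rho=\lambda^2\det h$, each has a form $\cC$ of rank at most 1:
\begin{equation}\label{table}
\begin{array}{c|c|c}
\text{class}&(c_0,c_1,c_2)&\cC(F)\\ \hline
{\rm I}&(\alpha^2-\rho,\,-\alpha,\,1)&0\\
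{\rm II}&(\alpha^2-\rho,\,-\alpha,\,1)&\rho\,t\,(2+t\ip YY)\,\ip YF^2\\
{\rm III}&(-\alpha,\,\tfrac12,\,0)&t\,\ip YF^2
\end{array}
\end{equation}
Suppose one $\kappa$ admitted two independent triples with ${\rm rank}\,\cC\le1$. Some nonzero complex combination of them satisfies $c_1^2=c_0c_2$, and it has rank at most 2. This contradicts \eqref{nondeg}. So the triple is unique up to a factor, and \eqref{table} identifies the class.

In particular, relations in II and III are not of the form \eqref{classI}. They have $g\cE\ne0$, and \eqref{polcount} applies to them. In class I the matrix \eqref{Wh} has rank at most 1 on the cone, so $\dim K_q=2$ there by \eqref{atmost2}.

Let us count parameters for fixed $g$. In I and II the triple fixes $\alpha$, and in II the form $\cC$ fixes the hyperplane $Y^\perp$. The only isometry of determinant 1 that fixes a hyperplane pointwise is the identity. So $\lambda\star_h$ is determined by $\kappa$, and with it $\lambda$, $\omega$, $t$, and $\pm Y$. This gives $1+1+6=8$ parameters in I and $8+6=14$ in II.

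In III, $\kappa$ determines $\alpha$, $S$, $t$, and $\pm Y$. The form $Y$ is not simple, since otherwise $g$ would vanish on a real 2-plane by \eqref{side}. For any non-simple $Y$, the assignment $S\mapsto\ip{Y}{a\wedge Sb}$ is a bijection from all endomorphisms of $V$ to all bilinear forms in $a,b$. Condition \eqref{side} leaves $\mu$ and the antisymmetric part free, and the trace condition removes one parameter. So $S$ has 6 parameters, and the total is $1+6+6=13$.

\begin{theorem}\label{thm:one}
Let $g$ be Lorentzian. A real spacetime relation has the Fresnel quartic $c\,g^2$ with some $c\ne0$ if and only if it belongs to one of the classes \eqref{classes}, subject to \eqref{side}. The classes are disjoint and have 8, 14, and 13 parameters. In class I every null covector carries two polarizations. In classes II and III every null covector carries exactly one, except in at most four directions, where there are two.
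\end{theorem}

\subsection*{Two examples}

Take the Minkowski vacuum for $\lambda\star_h$, with $\alpha=0$ and $Y$ proportional to $dx^0\wedge dz$. In vector notation and natural units, class II then reads
\begin{equation}
\mathbf D=\mathbf E+s\,B_z\,\mathbf e_z\,,\qquad\mathbf H=\mathbf B\,,\qquad s\neq0\,.
\end{equation}
For constant $s$ the source-free Maxwell equations give
\[
\ddot{\mathbf B}-\nabla^2\mathbf B=s\,\nabla\dot B_z\times\mathbf e_z\,.
\]
The component $B_z$ is a free wave, and it drives $B_x$ and $B_y$ at resonance. All waves travel at the same speed, but the would-be second polarization grows linearly in time. The energy density $\frac12(\mathbf E\cdot\mathbf D+\mathbf B\cdot\mathbf H)$ is positive definite for $|s|<2$. So class II is excluded neither by positivity of the energy nor by closeness to the ordinary vacuum.

For class III, fix a coframe and let $S\vartheta^i=s_i\vartheta^i$, with distinct real $s_i$ of sum zero. Define $Y$ by $\ip{Y}{\vartheta^i\wedge\vartheta^j}=1/(s_j-s_i)$ for $i\ne j$. Then
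\[
\ip{Y}{q\wedge Sq}=\sum_{i<j}q_iq_j\,.
\]
The matrix of this form has the eigenvalues $\frac32,-\frac12,-\frac12,-\frac12$, so it is Lorentzian. The four covectors $\vartheta^i$ are null. At each of them $q\wedge Sq=0$, so $W$ has rank at most 1. Hence the number four in Theorem~\ref{thm:one} is attained by real directions.

\section{What removes the skewon}\label{sec:phys}

\subsection*{The Cauchy problem}

Let $\kappa$ obey \eqref{nb} and be constant on $\mathbb R^4$, and let $n=dx^0$ be timelike for $g$. Since $K_n=0$, the map $F\mapsto(n\wedge F,\,n\wedge\kappa F)$ is a bijection onto the pairs of magnetic field and electric excitation. For a Fourier mode with spatial covector $p\ne0$, the two Gauss constraints select a 4-dimensional space. On it the source-free Maxwell equations take the form $\dot F=iA(p)F$, with $A$ continuous and homogeneous of degree 1. The eigenspace of $A(p)$ for an eigenvalue $\nu$ is $K_{\nu n+p}$. The eigenvalues are thus the two real roots $\nu_\pm$ of $g(\nu n+p)=0$, whose distance is at least a positive constant times $|p|$.

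In class I both eigenspaces have dimension 2. So $A$ is diagonalizable, and its spectral projectors $(A-\nu_\mp)/(\nu_\pm-\nu_\mp)$ are bounded uniformly in $p$. Plancherel's theorem gives
\begin{equation}\label{L2}
\|F(x^0)\|_{L^2}\le C\,\|F(0)\|_{L^2}
\end{equation}
for all solutions. In classes II and III, for general $p$, both eigenspaces are lines, and $A(p)$ has a nontrivial Jordan block. For fixed $x^0\ne0$ the norm of $\exp[ix^0A(rp)]=\exp[irx^0A(p)]$ is then unbounded as $r\to\infty$. By continuity in $p$, no estimate \eqref{L2} can hold.

\subsection*{Symmetry}

Suppose that $\kappa=\kappa^\dagger$. Class III is excluded because $S\neq0$.

In class II, $\kappa':=\kappa-\alpha$ would satisfy $\kappa'^2=\rho+\tau\,Y\otimes Y$ with $\tau\ne0$, by \eqref{table}. So $\kappa'$ would commute with $Y\otimes Y$ and preserve its kernel $Y^\perp$, where $\kappa'^2=\rho$. This real space has odd dimension 5. Hence $\rho>0$, and one of the eigenspaces for $\pm\sqrt\rho$ contains a real 3-dimensional space $N$. The plane $\PP(N_\C)$ contains infinitely many simple forms. By (F2) each represents a line on the quadric $g=0$. These lines form two smooth conics, which span the self-dual and the anti-self-dual 2-forms, respectively. So $N_\C$ is one of these two spaces. For Lorentz signature neither contains a nonzero real form, and class II is excluded too.

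In class I, the adjoint of $\star_h$ is the operator belonging to the transpose of $h$. So symmetry means $h^{ji}=\pm h^{ij}$. Since $g\neq0$, this is the same as $\omega=0$. We collect the results.

\begin{theorem}\label{thm:phys}
For a real spacetime relation without birefringence the following are equivalent:
\begin{enumerate}
\item[(i)] there are two polarizations in five different null directions;
\item[(ii)] there are two polarizations in every null direction;
\item[(iii)] the Cauchy problem with constant coefficients satisfies \eqref{L2};
\item[(iv)] $H=\lambda\star_{g+\omega}F+\alpha F$ with an antisymmetric $\omega$.
\end{enumerate}
In (i), five cannot be replaced by four. The skewon vanishes if and only if (iv) holds with $\omega=0$, that is, if and only if \eqref{HOlaw} holds.
\end{theorem}

\section{Discussion}

L\"ammerzahl and Hehl \cite{LH} and Itin \cite{Itin} expressed the absence of birefringence through the coefficients of the quartic. Such conditions yield the cone, but they leave the cubic map $\kappa\mapsto\cG$ to be inverted. Favaro and Bergamin \cite{FB} inverted it on the 21-dimensional space of skewon-free relations, using the normal forms of Schuller, Witte, and Wohlfarth \cite{SWW} and computer algebra. Dahl \cite{Dahl1} used Gr\"obner bases. The last statement of Theorem~\ref{thm:phys} is their Lorentzian result. Dahl \cite{Dahl2,Dahl3} also showed, again with computer algebra, that an invertible skewon-free relation with two distinct Lorentzian cones is decomposable in the sense of \cite{LBF}. Theorem~\ref{thm:two} needs neither invertibility nor a vanishing skewon.

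The relations in our lists have a history in electromagnetic engineering. Up to the axion, class I consists of the Q-media of Lindell and Wall\'en \cite{LW1}, which Ni \cite{Ni} examined as a model of the vacuum. The relations \eqref{GgenQ} are generalized Q-media \cite{LW2} with an axion, and \eqref{GS} are the special decomposable media of \cite{LBF}. Class III is recorded in \cite{LBF} as non-birefringent, under the name doubly-skew. Class II lies within \eqref{GgenQ}, but we have not seen it singled out. These works start from an ansatz and compute the quartic. What is new here is the converse, namely that {\it nothing else can occur}, together with the count of polarizations and its consequences.

Line geometry has long been applied to the Fresnel surface, see Baekler et al.\ \cite{BFIH}. Studying a determinant through its cokernel sheaf is a standard technique \cite{Beau}. The filtration in Sec.~\ref{sec:B} is the analogue of one used by Dr\'ezet \cite{Dre} for sheaves on multiple curves.

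Our classification is pointwise, and a field $\kappa(x)$ may change its class from point to point. It requires real coefficients and Lorentzian cones. For other signatures the two degrees of a line bundle in Sec.~\ref{sec:B} may differ, and further solutions exist even without a skewon \cite{FB}. We have not classified those.

For the axiomatics of \cite{HO05}, the derivation of the light cone stands as it is. The passage from the cone to \eqref{HOlaw} needs more than the ban on birefringence. Two polarizations, or a well-posed Cauchy problem, reduce the 15 components of the skewon to the 6 components of $\omega$. Removing these takes a separate assumption, such as the symmetry $\kappa=\kappa^\dagger$ that follows from a Lagrangian.

\section{Summary}

For local and linear spacetime relations with all 36 real components we have shown the following.
\begin{itemize}
\item If the Fresnel quartic is a product of two Lorentzian forms, then $\kappa$ is, up to an axion and a term of rank one, either a multiple of the star of an asymmetric metric or a skewon.
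\item The relations without birefringence are exactly the three classes \eqref{classes}. For a given light cone they have 8, 14, and 13 parameters, as compared with the 2 parameters of \eqref{HOlaw}.
\item Classes II and III have a single polarization outside at most four directions, and their Cauchy problem is ill-posed in $L^2$.
\item Two polarizations in five directions leave only an {\it asymmetric metric, a dilaton, and an axion}.
\end{itemize}

\end{document}
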